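\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ff}[2]{#1^{\underline{#2}}}

\title{A Complete Cross-Intersection Theorem for Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximum of $|A||B|$ over cross $t$-intersecting families $A,B\subset S_n$, for all $n\ge n_0$ and all $1\le t\le n$. In every extremal pair, either $A=B$ is a Frankl family, or one family is a single permutation and the other is the Hamming ball of radius $n-t$ around it. We also prove stability for all $t$, with the optimal constant $1-1/e$. In particular, for large $n$ the bound $|A||B|\le (n-t)!^2$ holds exactly when $n\ge 2t+1$ or $t\geq n-1$. With no largeness assumption, we prove this bound for all $n\ge 20t$. Previously the maximum was known for $n\ge 400t$. The proof rests on an elementary inequality which shows that in a large pair, every assignment $i\to j$ is either rare in both families or almost universal in both.
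\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A family of sets is \emph{$t$-intersecting} if every two of its members share at least $t$ elements. The study of such families began with Erd\H{o}s, Ko and Rado~\cite{EKR}. For $k$-element subsets of $[n]=\{1,\dots,n\}$, their maximum size was determined for all $n,k,t$ in the Complete Intersection Theorem of Ahlswede and Khachatrian~\cite{AK}.

Deza and Frankl~\cite{DF} posed the analogous problem for permutations. Families $A,B\subset S_n$ are \emph{cross $t$-intersecting} if every $\sigma\in A$ agrees with every $\tau\in B$ on at least $t$ points, and $A$ is \emph{$t$-intersecting} if this holds with $B=A$. We write $M(n,t)$ for the maximum of $|A||B|$ over cross $t$-intersecting pairs. The basic example is a \emph{$t$-umvirate}, which consists of the $(n-t)!$ permutations taking prescribed values at $t$ prescribed points.

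Ellis, Friedgut and Pilpel~\cite{EFP} proved that $M(n,t)=(n-t)!^2$ when $n$ is large in terms of $t$, and Ellis~\cite{E11} proved a stability version. For a single family, the range of $t$ was widened by Ellis and Lifshitz~\cite{EL} and by Kupavskii and Zakharov~\cite{KZ}. Keller, Lifshitz, Minzer and Sheinfeld~\cite{KLMS} reached the linear range. They showed that for some constant $c_0$ and all $n\ge c_0t$ we have $M(n,t)=(n-t)!^2$, and that a pair with $|A||B|\ge0.75(n-t)!^2$ lies in a single $t$-umvirate. Recently, Wen and Lv~\cite{WL} showed that one may take $c_0=400$. For $n\ge400t$ they also found the largest pairs that do not lie in a $t$-umvirate.

For larger $t$ there are better constructions. Let
\[
\F(m,a)=\{\sigma\in S_n:\ \sigma \text{ moves at most } a \text{ points of } [m]\}.
\]
The \emph{Frankl families} $\F(t+2r,r)$ are $t$-intersecting, and it was conjectured in~\cite{EFP} that one of them is always a largest $t$-intersecting family. Following work of Kupavskii~\cite{Kup} and Saengrungkongka~\cite{Sae}, this was proved for all $n>n_0$ and all $t$, with stability, by Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS}. These results concern a single family. As noted in~\cite{WL}, their iterative argument uses intersections inside that family and does not seem to extend directly to pairs. To our knowledge, $n\ge 400t$ is the widest linear range in which $M(n,t)$ was known.

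\subsection{Our results}
We determine $M(n,t)$ for every $t$, once $n$ exceeds an absolute constant. A \emph{double translation} replaces $(A,B)$ by $(\pi A\pi',\pi B\pi')$, where $\pi,\pi'\in S_n$.

\begin{thm}\label{thm:main}
There exists $n_0$ such that for all $n\ge n_0$ and all $1\le t\le n$,
\[
M(n,t)=\max\Big\{\,|\F(n,n-t)|,\ \max_{0\le r\le (n-t)/2}|\F(t+2r,r)|^2\Big\}.
\]
Up to a double translation and the order of the families, every pair attaining the maximum is either $A=B=\F(t+2r,r)$ for some $r$, or $A=\{\mathrm{id}\}$, $B=\F(n,n-t)$.
\end{thm}

Both alternatives occur. If $u=n-t\ge2$ is fixed, then $|\F(n,u)|\ge(\frac13-o(1))n^u$, while the square of the size of a Frankl family is at most $(\frac14+o(1))n^u$. Thus the answer for pairs is not always the square of the answer for one family. On the other hand, the proof shows that the second alternative requires $n-t=O(\sqrt n)$. So for $n-t\ge C\sqrt n$, Theorem~\ref{thm:main} contains the extremal theorem of~\cite{KKLS}, with an independent proof.

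A \emph{Frankl pair} is a pair $(\F(m,a),\F(m,b))$ with $a,b\ge0$ and $m=t+a+b\le n$. Every Frankl pair is cross $t$-intersecting. These pairs account for all pairs within a constant factor of the maximum.

\begin{thm}\label{thm:stab}
For every $\epsilon>0$, the following holds for all $n\ge n_0(\epsilon)$, all $1\le t\le n$, and all cross $t$-intersecting $A,B\subset S_n$.
\begin{itemize}
\item If $|A||B|\ge\epsilon M(n,t)$, then after a double translation there is a Frankl pair with $|A\setminus\F(m,a)|\le\epsilon|A|$ and $|B\setminus\F(m,b)|\le\epsilon|B|$.
\item If $|A||B|\ge(1-\frac1e+\epsilon)M(n,t)$, then after a double translation there is a Frankl pair with $A\subset\F(m,a)$ and $B\subset\F(m,b)$.
\end{itemize}
\end{thm}

The constant $1-1/e$ is optimal, by an example of Ellis~\cite{E11}. For fixed $t$, add the transposition $(1\,n)$ to one copy of $\F(t,0)$, and delete from another copy the permutations that do not $t$-intersect it.

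As a consequence we obtain the sharp form of the theorem of~\cite{KLMS}.

\begin{cor}\label{cor:sharp}
Let $\epsilon>0$, $n\ge n_0(\epsilon)$ and $n\ge2t+1$. Put $\theta=\max\{1-\frac1e,\frac{t}{n-t}\}$, and let $A,B\subset S_n$ be cross $t$-intersecting. Then:
\begin{itemize}
\item $|A||B|\le(n-t)!^2$, with equality only if $A=B$ is a $t$-umvirate.
\item If $|A||B|\ge(\theta+\epsilon)(n-t)!^2$, then $A$ and $B$ lie in a common $t$-umvirate.
\item If $A=B$ and $|A|\ge(\theta+\epsilon)(n-t)!$, then $A$ lies in a $t$-umvirate.
\end{itemize}
\end{cor}

The range cannot be enlarged. With $u=n-t\ge 2$ we have
\begin{equation}\label{eq:F1}
|\F(t+2,1)|-u!=(u-2)!\,\big[(t+2-u)(u-1)-(t+1)\big],
\end{equation}
which is positive for $3\le u\le t$ and $t\ge4$, and for $u=2$ the pair $(\{\mathrm{id}\},\F(n,2))$ has product larger than $4$ once $n\ge4$. The term $\frac t{n-t}$ in $\theta$ is needed as well, as shown by the pair $(\F(t+1,0),\F(t+1,1))$ and by the family $\F(t+2,1)$ (cf.~\cite{WL}).

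Our method also improves the constant $400$ in the product bound for all $n$.

\begin{thm}\label{thm:20}
For every $t\ge1$ and every $n\ge20t$, we have $M(n,t)=(n-t)!^2$.
\end{thm}

Some lower bound on $n$ is necessary in Theorem~\ref{thm:main}. The even and the odd permutations of $\{1,2,3\}$ give $M(3,1)\ge9$ and $M(4,2)\ge9$, whereas the formula gives $4$ and $7$. We do not determine the least valid $n_0$, and the value given by our proof is very large. In particular, we do not settle the conjecture of~\cite{EFP} for $n<\min\{n_0,20t\}$.

\subsection{Our techniques and outline of the proof}
The proof has three steps.
\begin{enumerate}
\item \emph{Polarization} (Section~\ref{sec:polar}). We compare the members of $B$ that satisfy $i\to j$ with the members of $A$ that do not. This shows that every assignment is rare in both families or almost universal in both, provided that $M(n-1,t)$ and $M(n-1,t+1)$ are not too large. Theorem~\ref{thm:20} follows quickly.
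\item \emph{Structure} (Sections~\ref{sec:close} and~\ref{sec:contained}). The almost universal assignments single out a Frankl pair, and one use of the spread lemma shows that $(A,B)$ is close to it. This bounds $M(n,t)$ up to a constant factor, which is all that the first step needs. Hence the two steps can be combined by induction on $n$.
\item \emph{Optimization} (Section~\ref{sec:main}). We compare the Frankl pairs with each other.
\end{enumerate}

Several ideas come from earlier work. Passing to $S_{n-1}$ by renaming a value, and using an inductive bound there, is the bootstrapping device of~\cite[Section~5]{KLMS}. Our Lemma~\ref{lem:contract} sharpens it by counting how often each permutation of $S_{n-1}$ arises. A related dichotomy for cross-intersecting vectors appears in the work of Pach and Tardos~\cite{PT}. Our encoding of a permutation by its moved points and their images is a variant of the one in~\cite{KKLS}. The use of spreadness to find disjoint sets follows~\cite{KZ}, and the use of derangements to pass from approximate to exact containment follows~\cite{E11}.

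\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout the paper,
\[
u=n-t,\qquad L=\max\{n,u^2\},\qquad\text{so that}\qquad u/L\le n^{-1/2},\quad u^2/L\le1 .
\]
We identify $\sigma\in S_n$ with the set of \emph{cells} $\{(i,\sigma(i)):i\in[n]\}$, and write $\dist(\sigma,\tau)=n-|\sigma\cap\tau|$. Thus $A,B$ are cross $t$-intersecting if and only if all distances between them are at most $u$. For $u\le1$, non-empty cross $t$-intersecting families are the same singleton, and our theorems are trivial. We set $M(n,t)=0$ for $t>n$.

We write $\ff{s}{k}=s(s-1)\cdots(s-k+1)$, and use the bound $\ff sk\ge(s/e)^k$ for $k\le s$. Asymptotic notation refers to $n\to\infty$. It is uniform in $t$, but may depend on parameters declared to be fixed.

\subsection{Derangements and Frankl pairs}
Let $E(f,k)$ be the number of permutations of $s=f+k$ points that fix none of $k$ specified points. The derangement numbers $D_s=E(0,s)$ satisfy $|D_s-s!/e|<1$, and $s!/3\le D_s\le s!/2$ for $s\ge2$. Inclusion--exclusion gives
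\begin{equation}\label{eq:Easym}
\frac{E(f,k)}{s!}=\sum_{j=0}^k\frac{(-1)^j\,\ff kj}{j!\,\ff sj}=e^{-k/s}+o(1)\qquad(s\to\infty).
\end{equation}
We also have
\begin{equation}\label{eq:Erec}
\begin{aligned}
E(f+1,k)&=E(f,k+1)+E(f,k),\\
E(f,k+1)&=(f+k)E(f,k)+kE(f,k-1).
\end{aligned}
\end{equation}
For the first identity, ask whether a given unspecified point is fixed. For the second, delete a given specified point from its cycle.

A \emph{partial matching} is a set of cells in distinct rows and distinct columns. A partial matching in an $s\times s$ array extends to a permutation, so at least $D_s$ permutations avoid it.

Given $m$, we write $f=n-m$. The number of permutations that move exactly $k$ points of $[m]$ is $\Delta(m,k)=\binom mkE(f,k)$. Put
\[
N(m,a)=|\F(m,a)|=\sum_{k\le a}\Delta(m,k),\qquad g(m,a)=\binom ma(f+a)!\,.
\]
Every member of $\F(m,a)$ fixes some $m-a$ points of $[m]$, so $N(m,a)\le g(m,a)$. Conversely, $N(m,a)\ge g(m,a)/3$ unless $(f,a)=(0,1)$.

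We call $(m,a,b)$ \emph{admissible} if $a,b\ge0$ and $m=t+a+b\le n$. In that case $f+a+b=u$. Let $\Psi(n,t)$ be the maximum of $g(m,a)g(m,b)$ over admissible triples, with $\Psi(n,t)=0$ for $t>n$.

\begin{lem}\label{lem:growth}
Let $1\le t<n$ and $\Psi=\Psi(n,t)$. Then $\Psi(n,t+1)\le\Psi$, and
\[
\Psi(n-1,t)\le\frac{4\Psi}{L},\qquad \Psi(n,t+1)\le\frac{16\Psi}{L},\qquad \Psi(n-1,t+1)\le\frac{256\Psi}{L^2}.
\]
If $u\ge2$, then $M(n,t)\ge\Psi/9$.
\end{lem}

\begin{proof}
The ratio $g(m,a+1)/g(m,a)=(m-a)(1+\frac f{a+1})$ decreases in $a$. Hence the maximum defining $\Psi$ is always attained with $|a-b|\le1$. Note also that $\max\{t+1,u^2/4\}\ge L/4$.

Take such a maximizer for $(n-1,t)$, and let $f=n-1-m$. Then $f+a+b=u-1$, so $f+a+1$ and $f+b+1$ are at least $u/2$. Using the same triple in $S_n$ multiplies the product by $(f+a+1)(f+b+1)\ge u^2/4$. Using $(m+1,a+1,b)$ in $S_n$ multiplies it by at least $m+1\ge t+1$. This proves the bound on $\Psi(n-1,t)$.

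Next take such a maximizer for $(n,t+1)$, so that again $f+a+b=u-1$. Passing to $(m,a+1,b)$ multiplies the product by at least $m-a\ge t+1$. Passing to $(m-1,a,b)$ multiplies it by
\[
\frac{(m-a)(m-b)}{m^2}(f+a+1)(f+b+1)\ge\frac{u^2}{16}.
\]
This proves both bounds on $\Psi(n,t+1)$. The bound on $\Psi(n-1,t+1)$ is trivial for $u=1$. For $u\ge2$ it follows by combining the previous two, since $\max\{n,(u-1)^2\}\ge L/4$.

Finally, a maximizer for $(n,t)$ with $|a-b|\le 1$ gives $M(n,t)\ge\Psi/9$, unless $f=0$ and $1\in\{a,b\}$. In that case $u\in\{2,3\}$ and $\Psi\le n^u$, while $N(n,0)N(n,u)\ge\ff nu/3\ge n^u/9$.
\end{proof}

\subsection{Two known results}
A non-empty family $\mathcal Z$ of sets is \emph{$\rho$-spread} if, for every set $P$, at most a $\rho^{-|P|}$ fraction of its members contain $P$. We use the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}, in the sharpened form of~\cite{FKNP,Rao}.

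\begin{thm}\label{thm:spread}
There is an absolute constant $C$ with the following property. If $\mathcal Z$ is a $\rho$-spread family of $\ell$-element sets, $\ell\ge2$ and $\rho\ge C\log\ell$, then a uniformly random subset of the ground set contains a member of $\mathcal Z$ with probability greater than $1/2$.
\end{thm}

The next result, which was conjectured by Leader, is needed only for Theorem~\ref{thm:20}.

\begin{thm}[\cite{EFP}; see also~\cite{E12}]\label{thm:t1}
For all $n\ge4$, we have $M(n,1)=(n-1)!^2$.
\end{thm}

\section{Large Cross $t$-Intersecting Families Are Polarized}\label{sec:polar}

For a cell $c$, let $A_c=\{\sigma\in A:c\in\sigma\}$. For $1\le t<n$, put
\[
Y(n,t)=(u-1)M(n-1,t)+t\,M(n-1,t+1).
\]

\begin{lem}\label{lem:contract}
If $A,B\subset S_n$ are cross $t$-intersecting, then $|A\setminus A_c|\,|B_c|\le Y(n,t)$ for every cell $c$.
\end{lem}

\begin{proof}
After a double translation we may assume $c=(n,n)$, and we regard $B_c$ as a subset of $S_{n-1}$. Given $\sigma\in A\setminus A_c$, let $i=\sigma^{-1}(n)$. Define $\bar\sigma\in S_{n-1}$ by $\bar\sigma(i)=\sigma(n)$ and $\bar\sigma(j)=\sigma(j)$ for $j\ne i$. We call $\sigma$ a \emph{lift} of $\bar\sigma$. It is determined by $\bar\sigma$ and $i$.

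Every $\tau\in B_c$ disagrees with $\sigma$ at $i$ and at $n$. Hence $\bar\sigma$ and $\tau$ agree on at least $t$ points of $[n-1]\setminus\{i\}$. In particular, the family $\bar A$ of all the $\bar\sigma$ is cross $t$-intersecting with $B_c$ in $S_{n-1}$.

Suppose that $\bar\sigma$ agrees with some $\tau\in B_c$ on exactly $t$ points of $[n-1]$. Then $i$ must be one of the other $u-1$ points, so $\bar\sigma$ has at most $u-1$ lifts in $A$. Therefore the family $\bar A'$ of those $\bar\sigma$ with at least $u$ lifts in $A$ is cross $(t+1)$-intersecting with $B_c$. No $\bar\sigma$ has more than $n-1=(u-1)+t$ lifts, so $|A\setminus A_c|\le(u-1)|\bar A|+t|\bar A'|$. Multiplying by $|B_c|$ gives the assertion.
\end{proof}

For non-empty $A,B$, let $p_c=|A_c|/|A|$ and $q_c=|B_c|/|B|$. For $0<\eta<1/2$, call $c$ \emph{light} if $p_c,q_c\le\eta$, and \emph{heavy} if $p_c,q_c\ge1-\eta$. The pair $(A,B)$ is \emph{$\eta$-polarized} if every cell is light or heavy. The heavy cells form a partial matching, since the numbers $p_c$ sum to $1$ along each row and each column.

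\begin{lem}\label{lem:polar}
Let $0<\eta<1/2$, and let $A,B\subset S_n$ be non-empty and cross $t$-intersecting. If $Y(n,t)\le\eta(1-\eta)|A||B|$, then $(A,B)$ is $\eta$-polarized.
\end{lem}

\begin{proof}
Fix $c$, and assume by symmetry that $p_c\ge q_c$. Lemma~\ref{lem:contract}, with the families exchanged, gives $p_c(1-q_c)\le\eta(1-\eta)$. So $p_c(1-p_c)$ and $q_c(1-q_c)$ are at most $\eta(1-\eta)$, and neither $p_c$ nor $q_c$ lies in $(\eta,1-\eta)$. If $p_c\ge1-\eta$ and $q_c\le\eta$, then $p_c(1-q_c)\ge(1-\eta)^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:20}]
By Theorem~\ref{thm:t1} we may fix $t\ge2$. Put
\[
h(u)=\frac{M(t+u,t)}{u!^2},\qquad \varphi(u)=\frac{2u^3}{(u+2)^2(u+t-1)} .
\]

\begin{claim}\label{cl:decay}
For $u>6t$ we have $h(u)\le\max\{1,\ h(u-1)/\varphi(u)\}$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $h(u)>h(u-1)/\varphi(u)$, and let $(A,B)$ be extremal in $S_n$, $n=t+u$. Then
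\[
Y(n,t)\le(n-1)M(n-1,t)<\frac{2u}{(u+2)^2}|A||B|.
\]
By Lemma~\ref{lem:polar}, the pair is $\eta$-polarized for some $\eta<2/(u+2)$. Every $\tau\in B$ satisfies $\sum_{c\in\tau}p_c\ge t$. If $\tau$ had at most $t-2$ heavy cells, this sum would be at most $t-2+(u+2)\eta<t$. So every member of $B$, and likewise of $A$, has at least $t-1$ heavy cells.

If there are only $t-1$ heavy cells, then all members of $A\cup B$ contain them. Deleting their rows and columns gives $|A||B|\le M(u+1,1)=u!^2$.

Otherwise, let $U$ be the $t$-umvirate defined by $t$ of the heavy cells. As $t\eta<1/3$, at least two thirds of each family lie in $U$. If some $\tau\in B$ is outside $U$, then at least $D_u\ge u!/3$ members of $U$ agree with $\tau$ on fewer than $t$ points. In that case $|A\cap U|\le\frac23u!$ and $|A|\le u!$. The same holds with $A,B$ exchanged. So if both families or neither of them lie in $U$, both have size at most $u!$. If only $A$ lies in $U$, then $|A|\le\frac23u!$ and $|B|\le\frac32u!$, and symmetrically for $B$. In all cases $h(u)\le1$.
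\end{proof}

A family that is cross $t$-intersecting with a single permutation has size at most $\binom nt u!$. Hence $h(6t)\le\binom{7t}t^2\le(7^7/6^6)^{2t}<312^t$.

For $u\ge xt$ with $x\ge6$, we have
\[
\frac2{\varphi(u)}\le\Big(1+\frac2{xt}\Big)^2\Big(1+\frac{t-1}{xt}\Big)\le\Big(1+\frac1x\Big)^2\Big(1+\frac1{2x}\Big),
\]
because the middle expression decreases in $t$. So $\varphi(u)$ exceeds $1.35$, $1.53$, $1.63$, $1.7$ for $u$ at least $6t$, $9t$, $12t$, $15t$, respectively. Since $(1.35\cdot1.53\cdot1.63)^3\cdot1.7^4>318$, Claim~\ref{cl:decay} gives $h(u)\le1$ for all $u\ge19t$. The $t$-umvirates attain this bound.
\end{proof}

\section{Large Polarized Pairs Are Close to a Frankl Pair}\label{sec:close}

\begin{prop}\label{prop:close}
Fix $K\ge1$ and $0<\delta\le1/4$, and put $w=\lceil4K/\delta\rceil$. The following holds for all $n\ge n_1(K,\delta)$ and $1\le t<n$. Let $\eta=Ku/L$, and let $A,B\subset S_n$ be cross $t$-intersecting and $\eta$-polarized, with $|A||B|\ge\Psi(n,t)/K$. Then after a double translation there is an admissible triple $(m,a,b)$, with $a=b$ if $A=B$, such that:
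\begin{enumerate}
\item $|A\setminus\F(m,a)|\le\delta|A|$ and $|B\setminus\F(m,b)|\le\delta|B|$;
\item $A\subset\F(m,a+w)$ and $B\subset\F(m,b+w)$;
\item $a,b\le\eta m/\delta$.
\end{enumerate}
\end{prop}

\subsubsection*{Structure of the proof.}
The heavy cells determine $m$, and we take $a,b$ to be quantiles of the number of moved points in $[m]$. The main task is to show that $f+a+b=u$. If this sum is smaller, the families are too small. If it is larger, we obtain two spread families with no disjoint pair of members, contrary to Theorem~\ref{thm:spread}.

\begin{proof}
Note that $\eta\le K/\sqrt n$ and $\eta u\le K$. Write $\Psi=\Psi(n,t)$.

\medskip
\paragraph{\emph{Step~1: Encoding.}}
Translate so that the set of heavy cells is $H=\{(i,i):i\in[m]\}$, where possibly $m=0$. Let $R(\sigma)$ be the set of points of $[m]$ moved by $\sigma$, and let $Z(\sigma)$ be the symmetric difference of $\sigma$ and $H$. Then $|Z(\sigma)|=f+2|R(\sigma)|$. The symmetric difference of $Z(\sigma)$ and $Z(\tau)$ is that of $\sigma$ and $\tau$, and so has size $2\dist(\sigma,\tau)$. Hence for $\sigma\in A$ and $\tau\in B$,
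\begin{equation}\label{eq:basic}
f+|R(\sigma)|+|R(\tau)|\le u+|Z(\sigma)\cap Z(\tau)|.
\end{equation}
By polarization, each cell lies in $Z(\sigma)$ for at most an $\eta$ fraction of the $\sigma\in A$, and similarly for $B$. Averaging~\eqref{eq:basic} over $\tau\in B$ gives $|Z(\sigma)|/2\le u+\eta|Z(\sigma)|$. So $|Z(\sigma)|\le4u$ for all $\sigma\in A$, and likewise for $B$.

\medskip
\paragraph{\emph{Step~2: Choosing $a$ and $b$.}}
Let $a\ge0$ be the least integer with $|A\setminus\F(m,a)|\le\delta|A|$. Then $A'=\{\sigma\in A:|R(\sigma)|\ge a\}$ has size greater than $\delta|A|$. Define $b$ and $B'$ in the same way. Assertion~(1) holds by definition. Assertion~(3) holds because the average of $|R(\sigma)|$ over either family is at most $\eta m$.

Averaging~\eqref{eq:basic} over $\tau\in B'$ gives
\begin{equation}\label{eq:top}
f+|R(\sigma)|+b\le u+4u\eta/\delta\le u+w\qquad\text{for all }\sigma\in A,
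\end{equation}
and symmetrically for $B$. So once we know that $f+a+b=u$, the triple is admissible and Assertion~(2) follows.

If $f+a+b<u$, then $m-a-b\ge t+1$, and Lemma~\ref{lem:growth} gives
\[
(1-\delta)^2\Psi/K\le g(m,a)g(m,b)\le\Psi(n,t+1)\le16\Psi/n .
\]
This is false for large $n$. From now on we assume that $f+a+b>u$ and derive a contradiction.

\medskip
\paragraph{\emph{Step~3: Passing to dense layers.}}
By~\eqref{eq:top} we have $f+a+b\le u+w$, and $|R(\sigma)|<a+w$ for all $\sigma\in A$. So for some $k$ with $a\le k<a+w$, the layer $A''=\{\sigma\in A:|R(\sigma)|=k\}$ has size at least $\delta|A|/w$. Choose $l$ and $B''$ similarly. Then $u<f+k+l\le u+3w$, and~\eqref{eq:basic} shows that
\begin{equation}\label{eq:meet}
Z(\sigma)\cap Z(\tau)\ne\emptyset\qquad\text{for all }\sigma\in A'',\ \tau\in B''.
\end{equation}

Each cell lies in $Z(\sigma)$ for at most a $w\eta/\delta\le n^{-0.4}$ fraction of $A''$, and similarly for $B''$. Summing over the cells of $H$ gives $k\le mn^{-0.4}$. Averaging~\eqref{eq:meet} over $B''$ gives $f+2k\ge n^{0.4}$, so $s:=f+k\ge n^{0.4}/2$.

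We can turn $(m,k,l)$ into an admissible triple in at most $3w$ moves. A move lowers $k$ or $l$ by one or, if both are zero, raises $m$ by one. Each move divides $g(m,k)g(m,l)$ by at most $n^2$. Hence $g(m,k)g(m,l)\le n^{6w}\Psi$. Since $|A''||B''|\ge(\delta/w)^2\Psi/K$ and $|B''|\le g(m,l)$, for large $n$ we get
\begin{equation}\label{eq:dense}
|A''|\ge n^{-7w}g(m,k).
\end{equation}

\medskip
\paragraph{\emph{Step~4: Reaching a contradiction.}}
We show that $\{Z(\sigma):\sigma\in A''\}$ is spread. Let $P$ be a non-empty set of cells, and put $P_1=P\cap H$, $P_2=P\setminus H$. We count the $\sigma\in S_n$ with $|R(\sigma)|=k$ and $P\subset Z(\sigma)$.

The set $R(\sigma)$ must contain the rows of $P_1$, so there are at most $(k/m)^{|P_1|}\binom mk$ choices for it. Given $R(\sigma)$, we choose a permutation of the $s$ points of $R(\sigma)\cup([n]\setminus[m])$ that contains $P_2$. There are at most $(e/s)^{|P_2|}s!$ of these. So the count is at most $n^{-|P|/3}g(m,k)$ for large $n$.

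By~\eqref{eq:dense} and the bound for single cells, the fraction of $\sigma\in A''$ with $P\subset Z(\sigma)$ is at most
\[
\min\{n^{7w-|P|/3},\ n^{-0.4}\}\le n^{-|P|/(105w)}.
\]
Here we use the first term if $|P|\ge42w$, and the second otherwise.

Thus $\{Z(\sigma):\sigma\in A''\}$ is $n^{1/(105w)}$-spread, and by symmetry so is $\{Z(\tau):\tau\in B''\}$. Each family is uniform, with sets of size between $n^{0.4}$ and $2n$. By Theorem~\ref{thm:spread}, with positive probability a uniformly random set of cells contains a member of the first family while its complement contains a member of the second. This contradicts~\eqref{eq:meet}.
\end{proof}

\section{Nearly Extremal Pairs Are Contained in a Frankl Pair}\label{sec:contained}

We first remove the polarization hypothesis.

\begin{lem}\label{lem:bounded}
There is an absolute constant $C_0$ such that $M(n,t)\le C_0\Psi(n,t)$ for all $1\le t\le n$, and $Y(n,t)\le260C_0\Psi(n,t)u/L$ for all $1\le t<n$.
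\end{lem}

\begin{proof}
Let $n_1\ge n_1(520,1/4)$ be so large that $520/\sqrt{n_1}<1/2$, and put $C_0=n_1!^2$. By Lemma~\ref{lem:growth}, the first assertion for $n-1$ implies
\[
Y(n,t)\le C_0\Psi(n,t)\Big(\frac{4(u-1)}L+\frac{256t}{L^2}\Big)\le260C_0\Psi(n,t)\frac uL ,
\]
which is the second assertion for $n$.

We prove the first assertion by induction on $n$. It is trivial if $n\le n_1$ or $t=n$. Otherwise, suppose that $|A||B|>C_0\Psi(n,t)$ for a cross $t$-intersecting pair. By the last display and Lemma~\ref{lem:polar}, the pair is $(520u/L)$-polarized. Proposition~\ref{prop:close} then gives $|A||B|\le(4/3)^2\Psi(n,t)$, a contradiction.
\end{proof}

\begin{prop}\label{prop:rigid}
Fix $0<\delta\le1/4$. Let $n$ be large, let $u\ge2$, and let $A,B\subset S_n$ be cross $t$-intersecting with $|A||B|\ge\delta M(n,t)$. Then after a double translation there is an admissible triple $(m,a,b)$, with $a=b$ if $A=B$, such that:
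\begin{enumerate}
\item $|A\setminus\F(m,a)|\le\delta|A|$ and $|B\setminus\F(m,b)|\le\delta|B|$.
\item $a,b=O(mu/L)$. Moreover, either $f=0$, or $f+a$ and $f+b$ are both $\Omega(\sqrt n)$.
\item If $B\not\subset\F(m,b)$, then $|A\cap\F(m,a)|\le(1-\frac1e+o(1))N(m,a)$. The same holds with $(A,a)$ and $(B,b)$ exchanged.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:growth}, $|A||B|\ge\delta\Psi/9$, where $\Psi=\Psi(n,t)$. By Lemmas~\ref{lem:bounded} and~\ref{lem:polar}, the hypotheses of Proposition~\ref{prop:close} hold with $K=4680C_0/\delta$. That proposition gives the triple, Assertion~(1), and the first part of Assertion~(2). In particular $a,b=O(m/\sqrt n)$, and
\begin{equation}\label{eq:nearmax}
g(m,a)g(m,b)\ge N(m,a)N(m,b)=\Omega(\Psi).
\end{equation}
So passing to another admissible triple multiplies $g(m,a)g(m,b)$ by at most $O(1)$. Put $s=f+a$.

\medskip
\paragraph{\emph{Step~1: Constraints on the parameters.}}
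Suppose that $f\ge1$. Passing to $(m+1,a,b+1)$ multiplies the product by at least $\frac{m+1}{(b+1)s}$, so $(b+1)s=\Omega(m)$. If $b\ge1$, this gives $s=\Omega(\sqrt n)$. If $b=0$, then $s=u$ and $s=\Omega(m)=\Omega(t)$, so $s=\Omega(n)$. By symmetry, Assertion~(2) follows.

If $s=0$, then $\F(m,a)=\{\mathrm{id}\}$ and $\F(m,b)=\F(n,u)$. In this case $B\not\subset\F(m,b)$ forces $\mathrm{id}\notin A$, as required in Assertion~(3). So assume that $s\ge1$. We claim that
\begin{equation}\label{eq:abm}
ab/m\le a/s+o(1).
\end{equation}
If $b<n^{1/4}$, then $ab/m=O(b/\sqrt n)=o(1)$. Otherwise, let $j=\lfloor\log n\rfloor$. Passing to $(m-j,a,b-j)$ multiplies the product by
\[
\frac{\ff bj}{\ff mj}\cdot\frac{\ff{(m-a)}j}{\ff mj}\cdot\ff{(s+j)}j\ \ge\ \Big(\frac{(b-j)(m-a-j)s}{m^2}\Big)^j .
\]
This is $O(1)$, while $j\to\infty$, $j=o(b)$ and $a+j=o(m)$. Hence $bs/m\le1+o(1)$, which gives~\eqref{eq:abm}.

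\medskip
\paragraph{\emph{Step~2: A permutation outside $\F(m,b)$ excludes much of $\F(m,a)$.}}
If $a\ge1$, then $N(m,a-1)N(m,b)\le\Psi(n,t+1)=O(\Psi/n)$. So by~\eqref{eq:nearmax}, a $1-o(1)$ fraction of $\F(m,a)$ moves exactly $a$ points of $[m]$. This is also true for $a=0$. Let $\sigma$ be uniformly distributed among these permutations, and fix $\tau\in B\setminus\F(m,b)$. It suffices to prove that $\dist(\sigma,\tau)>u$ with probability at least $1/e-o(1)$.

Let $r=|R(\tau)|$. By Proposition~\ref{prop:close}(2), $b<r\le b+O(1)$. The set $R(\sigma)$ is a uniformly random $a$-subset of $[m]$. If $a\ge1$, then $m=\Omega(\sqrt n)$, and so $a,r=o(m)$ and $ar/m=ab/m+o(1)$. By~\eqref{eq:abm},
\[
\Pr[R(\sigma)\cap R(\tau)=\emptyset]=\prod_{i=0}^{a-1}\Big(1-\frac r{m-i}\Big)\ge e^{-a/s}-o(1).
\]
This bound is trivial for $a=0$.

Now condition on a value $R$ of $R(\sigma)$ that is disjoint from $R(\tau)$, and let $Q=R\cup([n]\setminus[m])$. There are $E(f,a)$ choices for $\sigma$. At least $D_s$ permutations of $Q$ avoid the partial matching $\tau\cap(Q\times Q)$. Each of them is a valid choice for $\sigma$, because $\tau$ fixes $R$ pointwise. Each of them satisfies $\dist(\sigma,\tau)=s+r>u$.

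If $f=0$, then $D_s/E(f,a)=1=e^{a/s-1}$. If $f\ge1$, then $s\to\infty$ by Assertion~(2), and $D_s/E(f,a)=e^{a/s-1}+o(1)$ by~\eqref{eq:Easym}. Multiplying the two probabilities gives $1/e-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
We may assume that $u\ge2$ and $\epsilon\le1/e$. Apply Proposition~\ref{prop:rigid} with $\delta=\epsilon/4$. This gives the first assertion. If $A\not\subset\F(m,a)$ or $B\not\subset\F(m,b)$, then
\[
(1-\delta)^2|A||B|\le\big(1-\tfrac1e+o(1)\big)N(m,a)N(m,b)\le\big(1-\tfrac1e+o(1)\big)M(n,t).
\]
For large $n$, this contradicts the hypothesis of the second assertion.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Let $u\ge2$, and let $(A,B)$ attain $M(n,t)$. Apply Proposition~\ref{prop:rigid} with $\delta=1/100$. As in the last proof, $A\subset\F(m,a)$ and $B\subset\F(m,b)$, and by maximality these are equalities. So we may assume that $(A,B)$ is a Frankl pair with $a\le b$ whose parameters satisfy Proposition~\ref{prop:rigid}(2).

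We must show that $a=b$ or $f=a=0$. We assume that $a<b$ and distinguish two cases.

\subsection{Case 1: $f\ge1$}
Here $s=f+a=\Omega(\sqrt n)$. In particular, $a\to\infty$ if $f=1$. We show that this case is impossible.

\medskip
\paragraph{\emph{Step~1: Ratios of derangement numbers.}}
Put
\[
\kappa(f,k)=\frac{E(f,k+1)}{E(f,k)},\qquad y(f,k)=f+k+1-\kappa(f,k).
\]
By~\eqref{eq:Erec}, we have $y(f,0)=1$, and for $k\ge1$,
\begin{equation}\label{eq:kappa}
\kappa(f,k)=f+k+\frac k{\kappa(f,k-1)},\qquad y(f,k)=\frac{f-y(f,k-1)}{f+k-y(f,k-1)} .
\end{equation}
By induction, $0\le y(f,k)\le1$ for all $f\ge1$. Substituting this into~\eqref{eq:kappa} gives
\begin{equation}\label{eq:ybounds}
\frac{f-1}{f+k-1}\le y(f,k)\le\frac f{f+k},
\end{equation}
where the lower bound is omitted for $(f,k)=(1,0)$.

Write $y_k=y(f,k)$. We claim that $\frac{\kappa(f,k)}{k+1}=1+\frac{f-y_k}{k+1}$ is non-increasing in $k$, from $k=0$ on if $f\ge2$, and from $k=1$ on if $f=1$. The required inequality is
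\[
(k+1)y_{k-1}-ky_k\le f .
\]
For $f\ge2$, \eqref{eq:ybounds} bounds the left side by $\frac{f+k}{f+k-1}\le2$. For $f=1$ and $k=2$ the inequality holds since $y_1=0$. For $f=1$ and $k\ge3$, we have $y_{k-1}\le\frac1k$ and $y_k\ge\frac{1-1/k}{k+1}$, so the left side is at most $1+\frac1k-\frac{k-1}{k+1}\le1$.

\medskip
\paragraph{\emph{Step~2: Reduction to $b=a+1$.}}
For $0\le k<m$, let
\[
\lambda_k=\frac{\Delta(m,k+1)}{\Delta(m,k)}=\frac{(m-k)\kappa(f,k)}{k+1},\qquad \Lambda_k=\frac{\Delta(m,k+1)}{N(m,k)}.
\]
Then $\Lambda_0=\lambda_0$ and $\Lambda_k=\lambda_k\Lambda_{k-1}/(1+\Lambda_{k-1})$. So if $\Lambda_k<\Lambda_{k-1}$ and $\lambda_{k+1}<\lambda_k$, then $\Lambda_{k+1}<\Lambda_k$.

For $f\ge2$, the sequence $\lambda_k$ is strictly decreasing by Step~1, and $\Lambda_1<\lambda_1<\Lambda_0$. Hence $\Lambda_k$ is strictly decreasing. For $f=1$ we have $m=n-1$ and
\[
\Lambda_2<\lambda_2=\tfrac{11}9(m-2)<\tfrac32(m-1)\tfrac m{m+1}=\Lambda_1 ,
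\]
so $\Lambda_k$ is strictly decreasing from $k=1$ on.

In either case, if $b\ge a+2$, then passing to $(m,a+1,b-1)$ multiplies $|A||B|$ by $(1+\Lambda_a)/(1+\Lambda_{b-1})>1$. Hence $b=a+1$. We also obtain
\begin{equation}\label{eq:Lambda}
1+\Lambda_a\ge\lambda_a .
\end{equation}
Indeed, this is clear for $a=0$, and otherwise it follows from $\Lambda_a<\Lambda_{a-1}$ and the recursion.

\medskip
\paragraph{\emph{Step~3: Comparison with two Frankl families.}}
Now $m=t+2a+1$, so $\F(m-1,a)$ and $\F(m+1,a+1)$ are Frankl families. Put
\[
X=N(m,a),\qquad \Lambda=\Lambda_a,\qquad \kappa=\kappa(f,a),\qquad \omega=\frac{E(f-1,a+2)}{E(f-1,a+1)}.
\]
Then $|A||B|=X^2(1+\Lambda)$. By~\eqref{eq:Erec}, $\omega\ge s\ge4$.

Both Frankl families lie between $\F(m,a)$ and $\F(m,a+1)$. Among the permutations that move exactly $a+1$ points of $[m]$, the first family contains those that move $m$, and the second contains those that fix $m+1$. So their sizes are $X(1+\alpha\Lambda)$ and $X(1+\beta\Lambda)$, where
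\[
\alpha=\frac{a+1}m,\qquad \beta=\frac{E(f-1,a+1)}{E(f,a+1)}=\frac1{1+\omega}.
\]
By maximality, both $(1+\alpha\Lambda)(1+\beta\Lambda)$ and $(1+\beta\Lambda)^2$ are at most $1+\Lambda$. These inequalities rearrange to $1+\Lambda\le\frac{m-a-1}{a+1}\omega$ and $1+\Lambda\le\omega^2$. By~\eqref{eq:Lambda},
\[
(m-a)\kappa\le(m-a-1)\omega,\qquad (m-a)\kappa\le(a+1)\omega^2 .
\]
Let $z=\omega-\kappa$. The first inequality says that $z>0$ and $m-a\ge\omega/z$. The second then gives $\omega-z\le(a+1)\omega z$, and so
\begin{equation}\label{eq:z}
z\ge\frac1{a+1+1/\omega}\ge\frac1{a+5/4}.
\end{equation}

Suppose that $f\ge2$. By~\eqref{eq:kappa},
\[
z=\frac{a+1}{\kappa(f-1,a)}-\frac a{\kappa(f,a-1)},
\]
where the last term is absent if $a=0$. For $a\ge1$, \eqref{eq:ybounds} gives $y(f,a-1)\ge y(f-1,a)$, that is, $\kappa(f,a-1)\le\kappa(f-1,a)$. Hence $z\le1/\kappa(f-1,a)$. But $\kappa(f-1,a)\ge s-\frac{f-1}{s-1}\ge a+\frac32$, which contradicts~\eqref{eq:z}.

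Suppose that $f=1$. Then $\omega=D_{a+2}/D_{a+1}=a+2+O(1/a!)$, and~\eqref{eq:Erec} gives $\kappa=(a+1)(1+1/\omega)$. So $z=\frac1{a+2}+O(1/a!)$. As $a\to\infty$, this again contradicts~\eqref{eq:z}.

\subsection{Case 2: $f=0$}
Here $m=n$ and $u/2\le b=O(nu/L)$. So $L=O(n)$, that is, $u=O(\sqrt n)$. We assume that $a\ge1$ and derive a contradiction.

Write $d_k=D_k/k!$ and $V_k=N(n,k)=\sum_{j\le k}d_j\ff nj$. By maximality, $V_aV_b\ge V_0V_u=V_u$. Since $V_1=1$, this rules out $a=1$. For $2\le k\le u$ we have $V_k=(d_k+O(1/n))\ff nk$. If moreover $k\ge n^{1/4}$, then
\begin{equation}\label{eq:V}
V_k=e^{-1}\ff nk\Big(1+\frac1n+O(n^{-3/2})\Big).
\end{equation}
Using $\ff nu=\ff nb\,\ff{(n-b)}a$ and expanding $-\sum_{i<a}\log(1-\frac b{n-i})$, we obtain
\begin{equation}\label{eq:ball}
0\le\log\frac{V_aV_b}{V_u}=\log\frac{d_ad_b}{d_u}+\frac{ab}n+\frac{ab(a+b)}{2n^2}+O\Big(\frac1n\Big).
\end{equation}
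As $d_ad_b/d_u\le3/4$, it follows that $ab=\Omega(n)$. Hence $a,b=\Theta(\sqrt n)$.

If $b\ge a+2$, then~\eqref{eq:V} gives
\[
\frac{V_{a+1}V_{b-1}}{V_aV_b}=\frac{n-a}{n-b+1}\big(1+O(n^{-3/2})\big)>1,
\]
contrary to maximality. So $b=a+1$. Put $x=a^2/n=\Theta(1)$. Then~\eqref{eq:ball} becomes
\begin{equation}\label{eq:x1}
x\Big(1+\frac{1+x}a\Big)\ge1-O\Big(\frac1n\Big).
\end{equation}

On the other hand, $\F(n-1,a)$ is a Frankl family. In it, each layer is $\Omega(n)$ times larger than the previous one, so its size is
\[
\big(1+O(\tfrac1n)\big)\binom{n-1}a(D_{a+1}+D_a)=\big(1+O(\tfrac1n)\big)e^{-1}(a+2)\ff{(n-1)}a .
\]
By maximality and~\eqref{eq:V},
\begin{equation}\label{eq:x2}
1\ge\frac{N(n-1,a)^2}{V_aV_{a+1}}=\frac{(a+2)^2(n-a)}{n^2}+O\Big(\frac1n\Big)=x\Big(1+\frac{4-x}a\Big)+O\Big(\frac1n\Big).
\end{equation}
Together, \eqref{eq:x1} and~\eqref{eq:x2} give $x=1+o(1)$ and $4-x\le1+x+o(1)$, which is impossible.

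Thus $a=b$ or $f=a=0$, and in the latter case $u=O(\sqrt n)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary~\ref{cor:sharp}}
Here $t<u$ and $n<2u$. For every admissible triple,
\[
\frac{g(m,a)g(m,b)}{u!^2}=\frac{\binom ma\binom mb}{\ff ua\,\ff ub}\le\frac{(2e)^{a+b}}{a!\,b!},
\]
and the right side tends to $0$ as $a+b\to\infty$. For bounded $a+b$, the left side equals $(t/u)^{a+b}/(a!\,b!)+o(1)$. So, uniformly over all admissible triples,
\begin{equation}\label{eq:small}
\frac{N(m,a)N(m,b)}{u!^2}\le\frac{(t/u)^{a+b}}{a!\,b!}+o(1).
\end{equation}
Hence neither the pair $(\{\mathrm{id}\},\F(n,u))$ nor a Frankl family with $r\ge2$ is extremal. The case $r=1$ is excluded by~\eqref{eq:F1}, which is negative for $u\ge t+1$. The first assertion now follows from Theorem~\ref{thm:main}.

For the other two assertions we may assume that $\theta+\epsilon\le1$. Apply Proposition~\ref{prop:rigid} with $\delta=\epsilon/4$. Under the hypothesis of the second assertion,
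\[
|A\cap\F(m,a)|\,|B\cap\F(m,b)|\ge(\theta+\epsilon/2)\,u!^2 .
\]
Under the hypothesis of the third, $a=b$ and $|A\cap\F(m,a)|\ge(\theta+\epsilon/2)u!$. In both cases, \eqref{eq:small} and $\theta\ge t/u$ force $a=b=0$, so $\F(m,a)=\F(m,b)$ is a $t$-umvirate. Since $\theta\ge1-1/e$, Proposition~\ref{prop:rigid}(3) shows that it contains $A$ and $B$. \qed

\end{document}
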